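\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Strichartz estimates for weak-$L^2$ magnetic fields]{Strichartz and smoothing estimates for Schr\"odinger operators with weak-$L^2$ magnetic fields in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove global Strichartz and smoothing estimates for $H=(-i\nabla-A)^2+V$ in $\R^3$ when the weak-$L^2$ norm of the magnetic field $B$ on $\{|x|>R\}$ is $O(R^{-1/2})$, with an arbitrarily large constant. Neither the local integrability nor the decay in this condition can be weakened. The endpoint estimate is proved in a subclass containing all fields with $\int|x||B|^2<\infty$ and all fields of size $O(|x|^{-2})$. Zero energy is assumed regular, which is automatic if $V\ge0$.
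\end{abstract}

\section{Introduction}

Consider on $L^2(\R^3)$ the operator
\begin{equation}\label{H}
H=(D-A)^2+V,\qquad D=-i\nabla,
\end{equation}
with real $A$ and $V$, and let $B=\operatorname{curl}A$. Strichartz estimates for small $A$ were found in \cite{St,GST}. Erdo\u gan, Goldberg and Schlag \cite{EGS1} first treated large $A$. They proved non-endpoint Strichartz estimates and a smoothing estimate for differentiable potentials that are $O(\la x\ra^{-8-\eps})$, provided zero energy is regular.

The decay of $A$ was later lowered to $\la x\ra^{-1-\eps}$ in \cite{EGS2}, and Goldberg \cite{Go} allowed $A$ to be merely continuous, with faster decay. Marzuola, Metcalfe and Tataru \cite{MMT} reached the endpoint when $\la x\ra|A|$ is summable over dyadic shells, under a condition on $\operatorname{div}A$. D'Ancona \cite{DA} admitted an almost critical singularity at the origin. Jia and Zhang \cite{JZ} treated large smooth transversal potentials that are homogeneous of degree $-1$. The virial method of \cite{FV,DFVV} requires $\int r^3\sup_{|x|=r}|B_\tau|^2dr$ to be small, where $B_\tau=B\times x/|x|$. In the other direction, the estimates can fail if $B$ decays like $|x|^{-\alpha}$ with $\alpha<2$, see \cite{FG}.

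In all of these results for large potentials, $A$ is locally bounded away from one point. Here we find the exact size condition on the field. For $R\in2^{\mathbb Z}$ put
\[
\cA_R=\{R\le|x|<2R\},\qquad [F]_R=R^{1/2}\|F\|_{L^{2,\infty}(\cA_R)}.
\]
Call $A$ \emph{regular} if $[\nabla A]_R+R^{-2}\|A\|_{L^1(\cA_R)}$ is bounded in $R$. Under \eqref{ass} below, the Coulomb gauge is regular.

\begin{theorem}\label{main}
Let $A\in L^2_{loc}$ and $V$ be real, with
\begin{equation}\label{ass}
M:=\sup_R\big([B]_R+[V]_R\big)<\infty,
\end{equation}
and $[V_-]_R\to0$ as $R\to0$ and as $R\to\infty$. Suppose that zero is neither an eigenvalue nor a resonance of $H$. Then the positive spectrum is absolutely continuous, and $u=e^{-itH}P_cf$ satisfies
\begin{equation}\label{str}
\|u\|_{L^q_tL^p_x}\les\|f\|_2,\qquad \frac2q+\frac3p=\frac32,\quad 2\le p<6.
\end{equation}
The endpoint $(q,p)=(2,6)$ also holds if $B=B_1+B_2$, where
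\begin{equation}\label{end}
\sum_R[B_1]_R^d<\infty,\qquad \sup_RR^{2-3/r}\|B_2\|_{L^r(\cA_R)}<\infty
\end{equation}
for some $d<\infty$ and $r>2$. In any regular gauge, and without \eqref{end},
\begin{equation}\label{smooth}
\big\||x|^{-1}u\big\|_{L^2_{t,x}}^2+\sup_{x_0\in\R^3,\,\rho>0}\frac1\rho\int_\R\int_{|x-x_0|<\rho}\big||D|^{\frac12}u\big|^2dx\,dt\les\|f\|_2^2.
\end{equation}
\end{theorem}

The operator is defined by its quadratic form, and $P_c$ is the projection onto its continuous spectrum. The condition at zero means that $H\psi=0$ has no solution $\psi\ne0$ with $\psi\in L^6$ and $(D-A)\psi\in L^2$. If $V\ge0$, this is automatic, $P_c=I$, and the constant in \eqref{str} depends only on $M$ and $p$.

Theorem \ref{main} contains the main theorem of \cite{EGS1}, whose operator is \eqref{H} with $V-|A|^2$ in place of $V$. The weight $\la x\ra^{-\sigma}$ in the smoothing estimate there needs $\sigma>4$, while \eqref{smooth} gives it for $\sigma\ge1$. Condition \eqref{ass} on $B$ holds if the magnetic energy outside the ball of radius $R$ is $O(1/R)$. Condition \eqref{end} holds if $\int|x||B|^2<\infty$, if $|B|\le C|x|^{-2}$, or if $B\in L^{2,\infty}$ has compact support. For instance, $A$ may blow up logarithmically along a line segment.

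The condition on $B$ is sharp both locally and at infinity.

\begin{theorem}\label{sharp}
Let $V=0$ and let $\omega:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There are potentials $A$ of each of the following kinds such that $H$ has no eigenvalues and \eqref{str} fails for every $2<p\le6$.
\begin{enumerate}
\item[(a)] $A$ has compact support and $h^2|\{|B|>h\}|\le\omega(h)$ for all $h>0$. In this case \eqref{str} fails even locally in time.
\item[(b)] $A$ is smooth and $\rho\int_{|x|>\rho}|B|^2\le\omega(\rho)$ for all $\rho>0$.
\end{enumerate}
\end{theorem}

Thus \eqref{str} holds for all compactly supported fields in $L^r$ if and only if $r\ge2$.

\begin{remark}
We do not know whether the endpoint holds under \eqref{ass} alone. Also, our hypotheses concern $B$, so Theorem \ref{main} does not contain the results of \cite{EGS2,Go,MMT} for bounded short-range $A$ that lack a full derivative.
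\end{remark}

The line integrals of $|A|$ may diverge, so we cannot perturb around the free flow. Instead we fix the energy, localize the momentum to a cone, and use the axis of the cone as the evolution variable, as in \cite[Chapter~14]{Ho} and \cite{IK}. At distance $R$ we smooth $A$ on the scale $R^{1/2}$, as in the parametrices of \cite{T,BT}. The smooth part acts essentially by a phase, and the rest is a perturbation of Stein--Tomas type. A large field can act as a waveguide over many dyadic scales. The main new point is that dispersion along the guide still makes distant scales almost orthogonal. The resolvent bound comes from a compactness argument, as in \cite{MMT}, and from a uniqueness theorem proved in the appendix.

\section{The basic setup}

Throughout, $R$ is dyadic, $\Omega_R=\{|x|<R\}$ and $\tilde\cA_R=\{R/2\le|x|<4R\}$.

Let $A^c=\frac1{4\pi}\int B(x')\times\frac{x-x'}{|x-x'|^3}dx'$ be the Coulomb potential. Since $\|B\|_{L^1(\cA_R)}\les MR$, the part of $B$ outside $\tilde\cA_R$ contributes $O(R^{-1})$ to $A^c$ and $O(R^{-2})$ to $\nabla A^c$ on $\cA_R$. The Calder\'on--Zygmund theorem applies to the other part. Hence $A^c$ is regular, and under \eqref{end}, where we may take $r\le3$, $\nabla A^c$ has a splitting of the same kind. A change of gauge multiplies $u$ by a unimodular function \cite{Le}. So we assume that $A$ is regular, enlarge $M$ to include this bound, and take $A=A^c$ when proving the endpoint.

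Write $H=D^2-2A\cdot D+Z$ with $Z=i\operatorname{div}A+|A|^2+V$. The Sobolev and H\"older inequalities give, for $r<6$,
\begin{equation}\label{size}
\begin{gathered}
\|A\|_{L^{6,\infty}(\cA_R)}\les R^{-1/2},\qquad \|A\|_{L^r(\cA_R)}\les R^{3/r-1},\\
\big\||\nabla A|+|A|^2+|V|\big\|_{L^{15/8}(\cA_R)}\les R^{-2/5}.
\end{gathered}
\end{equation}
The same inequalities on each annulus, together with Hardy's inequality, give $\int(|A|^2+|V|)|u|^2\les\|\nabla u\|_2^2$. By the diamagnetic inequality, $\|(D-A)u\|_2\sim\|\nabla u\|_2$.

The form of $V_-$ is compact on $\dot H^1$. Hence $H$ has form domain $H^1$ and its negative spectrum is discrete. By the Fredholm alternative, the assumption at zero means that
\begin{equation}\label{zero}
\|\nabla u\|_2\le C_0\|Hu\|_{\dot H^{-1}}.
\end{equation}
If $V\ge0$, then $C_0$ depends only on $M$. From now on constants depend only on $M$, $C_0$ and the exponents, and for the endpoint on the quantities in \eqref{end}. All of these are invariant under dyadic rescaling.

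Let $z=E+i\eps$ with $1\le E\le4$ and $|\eps|\le1$. If $(H-z)u=f$, then
\begin{equation}\label{cacc}
\|u\|_{H^1(\Omega_R)}\les\|u\|_{L^2(\Omega_{2R})}+\|f\|_{L^2(\Omega_{2R})},\qquad R\ge1.
\end{equation}
On $\Omega_1$ this follows by applying \eqref{zero} to $\phi u$, with a cutoff $\phi$, since $[H,\phi]u=2(D-A)\cdot(uD\phi)-uD^2\phi$. Elsewhere it is Caccioppoli's inequality, because $V\in L^{15/8}(|x|>1/2)$.

We next localize in energy. The functions $e^{-itH}1_{[\lambda^2,4\lambda^2)}(H)f$, $\lambda\in2^{\mathbb Z}$, have time frequencies in disjoint lacunary intervals. By Plancherel's theorem in $t$, each integral in \eqref{smooth} is the sum of their contributions. For $2\le p,q<\infty$, the vector-valued Littlewood--Paley inequality \cite{Bo} and the type $2$ property bound the $L^q_tL^p_x$ norm of their sum by the $\ell^2$ sum of their norms. By scaling it therefore suffices to consider $f=1_{[1,4]}(H)f$. By interpolation with $L^\infty_tL^2_x$ we may also assume $q\le10/3$.

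The following local estimate will make all lower order terms summable.

\begin{lemma}\label{loc}
There is $R_0=R_0(M)\ge2$ such that the following holds for $R\ge R_0$. Let $u\in H^1$ solve $(H-z)u=f$ on $\tilde\cA_R$, and let $\phi$ be real with $|\nabla\phi|\le1$ and $|\nabla^2\phi|\le R^{-7/5}$ there. Then
\[
\|e^\phi u\|_{W^{1,4}(\cA_R)}\les R^{-7/20}\|e^\phi u\|_{H^1(\tilde\cA_R)}+R^{7/20}\|e^\phi f\|_{L^2(\tilde\cA_R)}.
\]
\end{lemma}

\begin{proof}
Since $A\in L^5$ and $Z\in L^{15/8}$ locally, elliptic regularity gives $u\in W^{2,15/8}_{loc}\subset W^{1,5}_{loc}$.

We use the constant coefficient case of \cite[Theorem 7(B)]{KoT}, rescaled. It states that if $\theta\in\R^3$, $|\theta|\le1$, and $w$ is supported in a ball of large radius $\rho$ and satisfies $((D+i\theta)^2-z)w=g_1+g_2$, then
\[
\|w\|_4\les\rho^{-1/2}\|w\|_2+\rho^{1/2}\|g_1\|_2+\|g_2\|_{4/3}.
\]
The operator is elliptic for $|\xi|\ge10$, and $W^{2,12/7}\subset W^{1,4}$. So we may put $\|w\|_{W^{1,4}}$ on the left if we add $\|g_2\|_{12/7}$ on the right.

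Take $\rho=R^{7/10}$ and a cutoff $\beta$ adapted to a ball $Q$ of radius $\rho$ centered in $\cA_R$. On $Q$, $\phi$ differs by $O(1)$ from an affine function, which we may take to be $\theta\cdot x$. Split $A=A'+A''$, where $A''$ is the part with $|A|>1/\rho$. By \eqref{size},
\[
\|A''\|_{L^2(Q)}+\|A''\|_{L^3(Q)}+\|Z\|_{L^{15/8}(Q)}\les R^{-1/10}.
\]
For $w=\beta e^{\theta\cdot x}u$ we may take
\begin{align*}
g_1&=e^{\theta\cdot x}\big(\beta f+[D^2,\beta]u+2\beta A'\cdot Du-2uA''\cdot D\beta\big),\\
g_2&=2A''\cdot(D+i\theta)w-Zw.
\end{align*}
Then $\|g_1\|_2\les\|e^\phi f\|_{L^2(Q)}+\rho^{-1}\|e^\phi u\|_{H^1(Q)}$. Also $\|g_2\|_{4/3}+\|g_2\|_{12/7}\les R^{-1/10}\|w\|_{W^{1,4}}$, which is absorbed for large $R$. Now sum over a covering by such balls with bounded overlap.
\end{proof}

\section{The resolvent at unit energy}

Let $\Psi$ be smooth, zero on $\Omega_{R_0}$ and one outside $\Omega_{2R_0}$, and put $\tilde A=\Psi(2x)A$. Choose finitely many $Q_j\in C_c^\infty$, $j\ge1$, whose sum is one for $3/4\le|\xi|\le5/2$. We require that each be supported, after a rotation, in $\{\xi=(\xi_1,\eta):\xi_1>1/2,\ |\eta|<1/4\}$. With $Q_0=1-\sum_{j\ge1} Q_j$, decompose
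\begin{equation}\label{dec}
u=u_0+\sum_{j\ge1}w_j,\qquad u_0=(1-\Psi)u+Q_0(D)\Psi u,\qquad w_j=Q_j(D)\Psi u.
\end{equation}
Fix $j$, drop it from the notation, and write $x=(s,y)\in\R\times\R^2$ in the rotated coordinates.

Let $\zeta=(E,\eta)$ and $\cK=[1/2,5]\times\{|\eta|\le1/2\}$. Let $k\in C_c^\infty(\R^3)$ be real and equal to $\sqrt{E-|\eta|^2}$ on $\cK$. Its Hessian is negative definite on $\cK$. Take real cutoffs $\chi,\chi_0$ supported in the interior of $\cK$, with $\chi=1$ on $[1,4]\times\{|\eta|\le1/4\}$ and $\chi_0=1$ on $\operatorname{supp}\chi$. Put $a=(1,\eta/k)$ and $\chi_l=a_l\chi$ for $l=1,2,3$. We use the same letters for the corresponding Fourier multipliers in $y$.

For a real vector field $G$ define
\[
W_G(s)=\tfrac12\sum_{l=1}^3\big(\chi\, G_l(s,\cdot)\,\chi_l+\chi_l\,G_l(s,\cdot)\,\chi\big).
\]
This is self-adjoint on $L^2_y$, with norm $\les\|G(s,\cdot)\|_4$. Finally, let
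\[
\|f\|_X=\|f\|_{L^2(\Omega_1)}+\sum_{R\ge1}R^{\frac12}\|f\|_{L^2(\cA_R)},\qquad
\|u\|_{(\delta)}=\sup_{R\ge1}R^{-\frac12-\delta}\|u\|_{H^1(\Omega_R)}.
\]

\begin{lemma}\label{lat}
Let $(H-z)u=f$ and $\cN=\|u\|_{(1/200)}+\|f\|_X<\infty$, and assume $u\in L^2$ if $\eps\ne0$. Then $\|u_0\|_{H^1}\les\cN$, and
\[
D_sw=(k+W_{\tilde A})w+F_0+F_1+F_2,
\]
where
\[
\|\la s\ra^{1/100}F_0\|_{L^1_sL^2_y}\les\cN,\qquad\|F_1\|_{L^1_sL^2_y}\les\|f\|_X,\qquad\|F_2\|_2\les|\eps|\|u\|_2.
\]
If $f=0$, $\eps=0$, and $u$ depends on $E$, then $F_1=F_2=0$ and $\|F_0\|_{L^1_sL^2_{y,E}}\les\|\cN\|_{L^2_E}$.
\end{lemma}

\begin{proof}
Put $v=\Psi u$. By Lemma \ref{loc} and \eqref{size},
\begin{equation}\label{wt}
\begin{gathered}
\|\la x\ra^{-0.16}(|v|+|\nabla v|)\|_4\les\cN,\qquad \|\la x\ra^{0.24}\tilde A\|_4\les1,\\
\|\la x\ra^{0.39}(|\nabla\tilde A|+|\tilde A|^2+1_{|x|\ge R_0}|Z|)\|_{15/8}\les1.
\end{gathered}
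\end{equation}
Let $1/r=8/15+1/4=47/60$, and write $g_1\equiv g_2$ if $\|\la x\ra^{0.23}(g_1-g_2)\|_r\les\cN$. Then
\begin{equation}\label{veq}
(D^2-E)v=2\tilde A\cdot Dv+g+\Psi f+i\eps v,\qquad g=[H,\Psi]u-Zv\equiv0.
\end{equation}
Since $\|\tilde A\cdot Dv\|_2\les\cN$ and $L^r\subset H^{-1}$, and since $Q_0/(|\xi|^2-z)$ is a symbol of order $-2$, we get $\|u_0\|_{H^1}\les\cN$.

Let $m(D)$ be a multiplier in $x$ or in $y$ with Schwartz kernel $\check m$. It is bounded on the weighted spaces above, and
\[
[m(D),\tilde A]h(x)=-\int_0^1\!\!\int\check m(x')\,x'\cdot\nabla\tilde A(x-\vartheta x')\,h(x-x')\,dx'd\vartheta .
\]
Hence $[m(D),\tilde A]h\equiv0$ whenever $\|\la x\ra^{-0.16}h\|_4\les\cN$.

Put $m_0=Q/(\xi_1+k)$, so that $(D_s-k)w=m_0(D)(D^2-E)v$. The symbol $2\xi m_0-aQ$ vanishes where $\xi_1=k$. It therefore equals $(|\xi|^2-E)m_1$ with $m_1\in C_c^\infty$. It follows that
\[
2m_0(D)\tilde A\cdot Dv\equiv\tilde A\cdot a\,w+\tilde A\cdot m_1(D)(D^2-E)v .
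\]
Insert \eqref{veq} in the last term. By \eqref{wt}, $\tilde A\cdot m_1(D)(2\tilde A\cdot Dv+g)\equiv0$. Since $w=\chi w$, the commutator bound also gives $\tilde A\cdot aw\equiv W_{\tilde A}w$. Thus
\[
(D_s-k-W_{\tilde A})w\equiv\big(m_0(D)+\tilde A\cdot m_1(D)\big)(\Psi f+i\eps v).
\]

Apply $\chi_0$, which does not change the left side. The operator in parentheses is bounded on $L^2$ and on $\la x\ra^{-1}L^2$, hence on $X$. Moreover $X\subset L^1_sL^2_y$, see \cite[Theorem 14.1.2]{Ho}. This gives $F_1$ and $F_2$. The remainder is $F_0=\chi_0g_0$ with $g_0\equiv0$. Its bound follows from Bernstein's inequality in $y$ and H\"older's inequality in $s$, because $0.23-0.01>1/r'=13/60$.

For the last assertion, Minkowski's inequality gives the first bound of \eqref{wt} in $L^4_xL^2_E$. After that we used only H\"older's inequality and kernels with majorants independent of $E$. These steps apply to $L^2_E$-valued functions.
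\end{proof}

\begin{prop}\label{res}
For $1\le E\le4$ and $0<|\eps|\le1$ one has $\|(H-z)^{-1}f\|_{(0)}\les\|f\|_X$.
\end{prop}

\begin{proof}
Let $u=(H-z)^{-1}f$. Then $|\eps|\|u\|_2^2=|\Im\la f,u\ra|\les\|f\|_X\|u\|_{(0)}$. The function $w$ lies in every Sobolev space, so $\|w(s)\|_2\to0$ as $|s|\to\infty$. Since $k+W_{\tilde A}$ is self-adjoint, we can integrate $\partial_s\|w\|_2^2$ from the nearer end of the line to get
\begin{equation}\label{flux}
\|w(s)\|_2^2\les\big(\la s\ra^{-1/100}\cN+\|f\|_X\big)\sup_{s'}\|w(s')\|_2+\|f\|_X\|u\|_{(0)}.
\end{equation}
As $w$ has bounded frequencies, $\|w\|_{(0)}\les\sup_s\|w(s)\|_2$. Summing over $j$ gives $\|u\|_{(0)}+\sup_s\|w(s)\|_2\les\cN$. Now
\[
\|u\|_{(1/200)}\le R_1^{-1/200}\|u\|_{(0)}+\|u\|_{H^1(\Omega_{R_1})}.
\]
For a large fixed $R_1$, \eqref{cacc} therefore yields
\[
\|u\|_{(0)}\les\|f\|_X+\|u\|_{L^2(\Omega_{2R_1})}.
\]

Suppose the proposition fails. Then there are operators $H_n$ with the same $M$ and $C_0$, and $z_n,f_n,u_n$, such that $\|u_n\|_{(0)}=1$ and $\|f_n\|_X\to0$. Along a subsequence, $u_n\to u$ weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$. The last inequality shows that $u\ne0$. Since $|\eps_n|\|u_n\|_2^2\to0$, we have $\eps_n\to0$, and we may assume $z_n\to E$.

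On $\R^3\setminus\{0\}$ we may also assume that $A_n$ converges in $L^5_{loc}$, and that $\nabla A_n$ and $V_n$ converge weakly in $L^{15/8}_{loc}$. The limiting coefficients obey the same size bounds, and $u$ solves the limiting equation $Hu=Eu$ on $\R^3\setminus\{0\}$. By \eqref{dec} and \eqref{flux},
\[
\|u_n\|^2_{H^1(\Omega_R)}\les R^{99/100}+R\|f_n\|_X .
\]
Hence $\|u\|^2_{H^1(\Omega_R)}\les R^{99/100}$. Theorem \ref{rellich} in the appendix gives $u=0$, a contradiction.
\end{proof}

\section{The proof of Theorem \ref{main}}

Proposition \ref{res} and scaling show that the positive spectrum is absolutely continuous. Let $f=1_{[1,4]}(H)f$ with $\|f\|_2=1$, and let $u=e^{-itH}f$. Kato's smoothing theorem \cite[Theorem XIII.30]{RS} gives $\|u\|_{L^2(\R\times\Omega_R)}\les R^{1/2}$ for $R\ge1$. Apply \eqref{cacc} to the time Fourier transform of $\phi(t/T)u$, where $\phi$ is a cutoff, and let $T\to\infty$. This gives
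\begin{equation}\label{ls}
\|u\|_{L^2_tH^1(\Omega_R)}\les R^{1/2},\qquad R\ge1.
\end{equation}

The time Fourier transform $\hat u(E)$ is supported in $[1,4]$ and solves $(H-E)\hat u=0$. By \eqref{ls}, $\int\|\hat u(E)\|^2_{(1/200)}dE\les1$. We regard $\zeta=(E,\eta)$ as dual to $Y=(-t,y)$, so that $k$, $\chi_0$ and $W_G$ act on $L^2_Y$. Lemma \ref{lat} yields
\begin{equation}\label{weq}
\|u_0\|_{L^2_tH^1}\les1,\qquad D_sw=(k+W_{\tilde A})w+F,\qquad\|F\|_{L^1_sL^2_Y}\les1.
\end{equation}

We claim that
\begin{equation}\label{energy}
\sup_s\|w(s)\|_{L^2_Y}\les1.
\end{equation}
Let $\phi_S=\la y/S\ra^{-1}$ with $S\ge1$. The kernels of our multipliers decay rapidly, so
\[
\big\|[k+W_{\tilde A}(s),\phi_S]\phi_S^{-1}\big\|_{2\to2}\les S^{-1}\big(1+\|\tilde A(s)\|_{L^4_y}\big).
\]
The integral of the right side over $|s|\le S$ is $O(1)$. By Gronwall's inequality, $\|\phi_Sw(s_1)\|_2\les\|\phi_Sw(s_2)\|_2+1$ whenever $|s_1|,|s_2|\le S$. By \eqref{ls}, the average of $\|\phi_Sw(s_2)\|_2^2$ over $|s_2|\le S$ is $O(1)$. Letting $S\to\infty$ proves \eqref{energy}.

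The first term in \eqref{smooth} is bounded by \eqref{ls} and Hardy's inequality. For the second term we use \eqref{dec}. We have $\||D|^{1/2}u_0\|_{L^2_tL^3_x}\les1$, which suffices by H\"older's inequality. The function $|D|^{1/2}w$ is the convolution of $w$ with a Schwartz function, so it also satisfies \eqref{energy}. This proves \eqref{smooth}.

We turn to the Strichartz estimates. Since $u$ has bounded time frequencies, the bound for $u_0$ follows from \eqref{weq} and Sobolev's inequality. The bound for $w$ on $|s|\le1$ follows from \eqref{energy} and Young's inequality. By symmetry it remains to treat $s\ge1$.

Let $U_G(s,s')$ be the unitary propagator of $D_sw=(k+W_G)w$ on $L^2_Y$. It commutes with $\chi_0$ and with translations in $t$. For $R\ge1$ put $I_R=[R,2R)$ and $\Sigma_R=I_R\times\R^2$. The following proposition is proved in the next section.

\begin{prop}\label{key}
Let $A$ be a real vector field such that, on each $\Sigma_R$, $\|A\|_4\les R^{-1/4}$ and
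\begin{equation}\label{split}
\nabla_yA=\Phi_1+\Phi_2,\qquad\|\Phi_1\|_3\le c_RR^{-5/6},\qquad\|\Phi_2\|_{3/2}\le c_RR^{-1/6}.
\end{equation}
If $(c_R)$ is bounded, then for admissible pairs with $2<q\le10/3$,
\begin{equation}\label{latstr}
\|U_A(s,1)\chi_0g\|_{L^q_tL^p_x(s\ge1)}\les\|g\|_{L^2_Y}.
\end{equation}
If $(c_R)\in\ell^d$ for some $d<\infty$, this also holds for $q=2$.
\end{prop}

We check that $\tilde A$ satisfies these hypotheses. The $L^4$ bound follows from \eqref{size}. A function $\Phi$ has norm $\les cR^{-1/2}$ in $L^{2,\infty}(\Sigma_R)$, where $c=\sum_{R'\ge R}(R/R')^{1/2}[\Phi]_{R'}$. Splitting it at height $cR^{-3/2}$ gives the bounds in \eqref{split} with $c_R\les c$. This sequence is bounded, or in $\ell^d$, if $([\Phi]_R)$ is. A function satisfying the second condition in \eqref{end}, with $2<r\le3$, has norm $\les R^{3/r-2}$ in $L^r(\Sigma_R)$. Splitting it at height $R^{-3/2}$ gives $c_R\les R^{-(r-2)/6}$. The term of $\nabla\tilde A$ in which the cutoff is differentiated is of this second kind.

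Finally, $w=\chi_0w$ and $F=\chi_0F$. Duhamel's formula, \eqref{weq}, \eqref{energy} and \eqref{latstr} now give the required bound for $w$. This proves Theorem \ref{main}. \qed

\section{The proof of Proposition \ref{key}}

Let $\varphi$ be a real Schwartz function on $\R^2$ with $\hat\varphi=1$ for $|\xi|\le1$ and $\hat\varphi=0$ for $|\xi|\ge2$. Given $\kappa\ge1$, define on $\Sigma_R$
\[
\rho=\max(1,R^{1/2}/\kappa),\qquad G=A*_y\rho^{-2}\varphi(\cdot/\rho),\qquad b=A-G.
\]
If $\rho=1$, then $W_G=W_A$ and we put $b=0$ instead. In either case $W_A=W_G+W_b$, and $G$ satisfies the same hypotheses as $A$.

For $\rho>1$, $b$ is the convolution in $y$ of $\nabla_yA$ with a kernel of size $O(|y|^{-1}\la y/\rho\ra^{-10})$. Its $L^1$ and $L^{3/2}$ norms are $O(\rho)$ and $O(\rho^{1/3})$. The inequalities of Young and H\"older give, on $\Sigma_R$,
\begin{equation}\label{Gb}
\begin{gathered}
\|G(s)\|_\infty\les\kappa^{1/2}R^{-1/4}\|A(s)\|_4,\qquad
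\int_{I_R}\|\nabla_yG\|_\infty ds\les\kappa^{4/3}c_RR^{-1/2},\\
\|b\|_{L^{3/2}_sL^3_y}\les\kappa^{-1/3}c_R.
\end{gathered}
\end{equation}

Fix $s'\ge1$, let $s\ge s'$ and put $\tau=s-s'$. The kernel of $\chi_0U_G(s,s')\chi_0$ has the form
\[
K=(2\pi)^{-3}\int e^{i(Y-Y')\cdot\zeta+i\tau k(\zeta)}\alpha(s,\zeta)\,d\zeta,\qquad\alpha(s',\cdot)=\chi_0^2.
\]
The amplitude $\alpha$ is smooth in $\zeta$ and supported in $\operatorname{supp}\chi_0$. Our hypotheses are invariant under translations in $Y$, so we may take $Y'=0$.

For $0<\sigma\le\min(1,\mu)$ define
\begin{gather*}
\|\alpha\|_{\sigma,\mu}=\sigma^{-1/2}\mu^{-1}\sup_{\zeta_0}\sum_{|\beta|\le10}\|\varpi\,(\sigma\partial_\zeta)^\beta\alpha\|_{L^2_\zeta},\\
\varpi=\big(1+|E-E_0|^2/\sigma^2+|\eta-\eta_0|^2/\mu^2\big)^{-1}.
\end{gather*}
Then $\|\chi_0^2\|_{\sigma,\mu}\les1$. By Sobolev's inequality,
\begin{equation}\label{sob}
\Lambda:=\max_{|\beta|\le8}\|(\sigma\partial)^\beta\alpha\|_\infty\les(\mu/\sigma)\|\alpha\|_{\sigma,\mu}.
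\end{equation}
Suppose $\tau\sigma^2\le2$. Take a partition of unity in $\zeta$ at scale $\sigma$ and integrate by parts eight times in each piece. This gives
\begin{equation}\label{sp}
|K|\les\Lambda\int_\cK\big\la\sigma(Y+\tau\nabla k(\zeta))\big\ra^{-8}d\zeta\les\Lambda\min\big(1,(\sigma\tau)^{-3}\big).
\end{equation}
The last step uses that $\nabla k$ is a diffeomorphism on $\cK$. In the same way, the kernel on $\R^2_y$ at fixed $E$ is $O(\Lambda\min(1,(\sigma\tau)^{-2}))$.

\begin{lemma}\label{amp}
Suppose that for $s\in[s_1,s_2]\subset[s',\infty)$ the spectrum of $G(s,\cdot)$ lies in $|\xi|\le\nu(s)\le2$, where $\nu\le L\mu$ and $\tau\sigma\nu\le L$. Then
\[
\|\alpha(s_2)\|_{\sigma,\mu}\le\|\alpha(s_1)\|_{\sigma,\mu}\exp\Big(C_L\int_{s_1}^{s_2}\sigma\|G\|_\infty+(\mu^{-1}+\tau\sigma)\|\nabla_yG\|_\infty\,ds\Big).
\]
\end{lemma}

\begin{proof}
The amplitude solves $\partial_s\alpha=iW^\tau\alpha$, where $W^\tau$ is self-adjoint on $L^2_\zeta$ and
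\[
W^\tau\alpha(\zeta)=\sum_l\int\hat G_l(\xi)\,m_l(\zeta,\xi)\,e^{-i\tau(k(\zeta)-k(\zeta-\xi))}\alpha(\zeta-\xi)\,d\xi .
\]
Here $\xi\in\{0\}\times\R^2$ and $m_l\in C_c^\infty$.

Call $n(\zeta,\xi)$ \emph{tame} if $|(\nu\partial_\xi)^\gamma n|\le C_{L,\gamma}$ for all $\gamma$ and $|\xi|\le2\nu$. If $n$ is tame and $g$ has spectrum in $|\xi|\le\nu$, then
\[
\Big\|\int\hat g(\xi)n(\zeta,\xi)\alpha(\zeta-\xi)d\xi\Big\|_2\le C_L\|g\|_\infty\|\alpha\|_2.
\]
To see this, cut off $n$ in $\xi$ and expand it in a Fourier series. Each term acts as multiplication by a translate of $g$, followed by a bounded Fourier multiplier, and the coefficients decay rapidly.

Write $e^{-i\tau\Delta k}$ for the exponential in $W^\tau$. It only conjugates such an operator by a unitary one. For $\gamma\ne0$ we have
\[
\frac{\varpi(\zeta)}{\varpi(\zeta-\xi)}=1+\mu^{-1}\xi\cdot n,\qquad
(\sigma\partial_\zeta)^\gamma\big(m_le^{-i\tau\Delta k}\big)=(\sigma n_0+\tau\sigma\,\xi\cdot n_1)\,e^{-i\tau\Delta k},
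\]
with tame $n,n_0,n_1$. A factor $\xi$ turns $G$ into $\nabla_yG$. By Leibniz' rule, $\varpi(\sigma\partial)^\beta\alpha$ therefore solves the same equation as $\alpha$, with a source of norm at most
\[
C_L\big(\sigma\|G\|_\infty+(\mu^{-1}+\tau\sigma)\|\nabla_yG\|_\infty\big)\sum_{|\beta'|\le|\beta|}\|\varpi(\sigma\partial)^{\beta'}\alpha\|_2 .
\]
The lemma follows from Gronwall's inequality.
\end{proof}

We first treat the summable case. We will use that for disjoint $s$-intervals $J$ and $p,q\ge2$,
\begin{equation}\label{disj}
\Big\|\sum_J1_Jw_J\Big\|^2_{L^q_tL^p_x}\le\sum_J\|1_Jw_J\|^2_{L^q_tL^p_x}.
\end{equation}

\begin{lemma}\label{summ}
If $(c_R)\in\ell^d$, then \eqref{latstr} holds for $2\le q\le10/3$, and
\begin{equation}\label{ST}
\sum_R\|U_A(s,1)\chi_0g\|^2_{L^6_sL^3_yL^2_t(\Sigma_R)}\les\|g\|_2^2.
\end{equation}
\end{lemma}

\begin{proof}
We take $\kappa=1$ and assume, as we may, that $d\ge3$.

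\emph{Step 1: the kernel.} For $\sigma'\le\sigma$ we have $\|\alpha\|_{\sigma',\sigma'}\le C_1\|\alpha\|_{\sigma,\sigma}$ with an absolute constant $C_1$. For $|\beta|\le8$ this follows from \eqref{sob}. For $|\beta|\ge2$ it follows from the monotonicity of $\sigma^{|\beta|-3/2}\varpi$ in $\sigma$.

Fix $s$, put $s_n=L^{2n}s'$ with $L$ large, and divide $[s',s]$ at the points $s_n$. On the piece contained in $[s_{n-1},s_n]$ apply Lemma \ref{amp} with
\[
\sigma=\mu=\max\big(1,\min(s-s',s_n)\big)^{-1/2}.
\]
Its hypotheses hold with $3L$ in place of $L$. The piece has length at most $\sigma^{-2}\le s_n$. So by \eqref{Gb} the exponent is at most $C_L\sum(c_R+R^{-1/4})$, summed over the $I_R$ that meet the piece.

Since $(c_R)\in\ell^d$, the sum of all these exponents is at most $\delta\log(s/s')+C_{L,\delta}$ for every $\delta>0$. The changes of scale cost a factor $C_1^{1+\log(s/s')/(2\log L)}$. Choosing $L$ large and then $\delta$ small, we obtain $\|\alpha(s)\|_{\sigma,\sigma}\les(s/s')^\theta$ with $\theta=1/100$ and $\sigma=\max(1,\tau)^{-1/2}$.

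On $\cK$ we have $\partial_Ek\sim1$ and $|\nabla k|\les1$. Hence $|Y+\tau\nabla k|\gtrsim\tau+|Y|$ unless $|t-t'|\sim\tau\gtrsim|y-y'|$. So \eqref{sp} gives
\begin{equation}\label{K}
\begin{aligned}
|K|&\les(s/s')^\theta\la\tau+|t-t'|\ra^{-3/2},\\
|K|&\les(s/s')^\theta\la x-x'\ra^{-4}\quad\text{if }t=t'.
\end{aligned}
\end{equation}
The kernel at fixed $E$ is $O((s/s')^\theta\la\tau\ra^{-1})$.

\emph{Step 2: the smooth evolution.} Let $S_Rg=1_{I_R}U_G(s,1)\chi_0g$, viewed as a function of $(t,x)$. The two bounds in \eqref{K} are the dispersive and energy hypotheses of the Keel--Tao theorem \cite{KT} for the family $g\mapsto S_Rg(t,\cdot)$. Hence $S_R$ maps $L^2_Y$ to every admissible $L^q_tL^p_x$, uniformly in $R$.

Let $R\ge4R'$. By unitarity, $S_RS_{R'}^*$ has norm at most $(RR')^{1/2}$ on $L^2_{t,x}$. By \eqref{K}, its norm from $L^2_tL^1_x$ to $L^2_tL^\infty_x$ is $\les(R/R')^\theta R^{-1/2}$. Interpolation gives
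\[
\|S_RS_{R'}^*\|_{L^2_tL^{6/5}_x\to L^2_tL^6_x}\les(R'/R)^{1/6-\theta}.
\]
Interpolating with the pair $(\infty,2)$ gives power decay in $R/R'$ for every finite $q$. Schur's test and \eqref{disj} now prove \eqref{latstr} for $U_G$.

At fixed $E$, the norm of $\chi_0U_G(s,s')\chi_0$ from $L^{3/2}_y$ to $L^3_y$ is $\les(s/s')^\theta\tau^{-1/3}$. Let $\mathcal Z=\ell^2_RL^6_sL^3_y(\Sigma_R)$. Use the Hardy--Littlewood--Sobolev inequality for neighboring slabs. For distant slabs use H\"older's inequality, which gives $(R'/R)^{1/6-\theta}$. It follows that the operator with this kernel maps $\mathcal Z^*$ to $\mathcal Z$, with or without the restriction $s'<s$. In particular $U_G(s,1)\chi_0$ maps $L^2_y$ to $\mathcal Z$.

\emph{Step 3: the rough part.} Let $w=U_A(s,1)\chi_0g$. At fixed $E$, for any interval $J$,
\[
\|1_JW_bw\|_{\mathcal Z^*}\les\sup_R\|1_Jb\|_{L^{3/2}_sL^3_y(\Sigma_R)}\,\|1_Jw\|_{\mathcal Z}.
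\]
By \eqref{Gb} we can divide $[1,\infty)$ into boundedly many intervals on which the supremum is small. On each of them, Duhamel's formula, Step 2 and unitarity bound $\|1_Jw\|_{\mathcal Z}$ by the $L^2_y$ norm of the data. To justify the absorption, first take $J$ bounded, so that this norm is finite. Integrating in $E$ and using Minkowski's inequality gives \eqref{ST}.

Now let $\Phi=W_bw$, and let $\|\cdot\|_R$ be the norm of $L^{6/5}_sL^{3/2}_yL^2_t(\Sigma_R)$. By \eqref{Gb} and \eqref{ST},
\[
\sum_R\|\Phi\|_R^r\les\|g\|_2^r,\qquad \frac1r=\frac12+\frac1d,\quad \frac65\le r<2.
\]
It remains to bound $\int_1^sU_G(s,s')\Phi(s')ds'$. We use the argument of Christ and Kiselev \cite{CK}. Let $\mathfrak m$ be the measure with density $\|\Phi\|_R^{r-6/5}\|\Phi(s)\|_{L^{3/2}_yL^2_t}^{6/5}$ on $I_R$. Its mass is $O(\|g\|_2^r)$, and $\sum_R\|1_J\Phi\|_R^r\le\mathfrak m(J)$ for every interval $J$. By Step 2 and duality, $\int_JU_G(s,s')\Phi(s')ds'$ has $L^q_tL^p_x$ norm $\les\mathfrak m(J)^{1/r}$.

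Bisect $[1,\infty)$ repeatedly into intervals of equal $\mathfrak m$-measure. Up to a set that does not contribute, $\{s'<s\}$ is the disjoint union of the products of the left and right halves of these intervals. By \eqref{disj}, the $2^n$ products of generation $n$ contribute $\les2^{n/2-n/r}\|g\|_2$. Since $r<2$, this is summable.
\end{proof}

We now assume only that $(c_R)$ is bounded. Lemma \ref{summ} applies to $1_{I_R}A$. Hence \eqref{latstr}, including $q=2$, and \eqref{ST} hold on each single slab, uniformly in $R$. The same is true of $U_G$, uniformly in $\kappa$. Fix $R_1,R_2$ with $N=R_2/R_1\ge4$, and let
\[
T_AF(s)=1_{I_{R_2}}(s)\int_{I_{R_1}}\chi_0U_A(s,s')\chi_0F(s')\,ds'.
\]
We claim that for some $\delta>0$,
\begin{equation}\label{claim}
\|T_A\|_{L^{10/7}_{t,x}\to L^{10/3}_{t,x}}\les N^{-\delta}.
\end{equation}
Interpolation with the uniform bound at $q=2$ then gives power decay in $N$ for all $2<q\le10/3$. Schur's test and \eqref{disj} give \eqref{latstr}. So it suffices to prove \eqref{claim}.

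Take $\kappa=N^{1/80}$. We apply Lemma \ref{amp} on the whole of $[s',s]$, for $s'\in I_{R_1}$ and $s\in I_{R_2}$, with two different scales:
\[
\mu=\kappa^2R_1^{-1/2},\qquad\sigma=\kappa^{-2}R_2^{-1/2}.
\]
On $I_R$ we have $\nu\le2\kappa R^{-1/2}$ and $\tau\le2R$, so the hypotheses hold with $L=4$. By \eqref{Gb} the exponent is
\[
\les\sum_{R_1\le R\le R_2}\Big(\sigma\kappa^{1/2}R^{1/4}+(\mu^{-1}+R\sigma)\kappa^{4/3}R^{-1/2}\Big)\les1.
\]
Since $s-s'\sim R_2$, \eqref{sob} and \eqref{sp} give
\[
|K|\les(\mu/\sigma)(\sigma R_2)^{-3}=\kappa^{10}N^{1/2}R_2^{-3/2}.
\]
Interpolating this with $\|T_G\|_{2\to2}\les(R_1R_2)^{1/2}$, we find
\[
\|T_G\|_{10/7\to10/3}\les\big(\kappa^{10}N^{1/2}R_2^{-3/2}\big)^{2/5}(R_1R_2)^{3/10}=\kappa^4N^{-1/10}=N^{-1/20}.
\]

To compare $T_A$ with $T_G$, write
\[
U_A(s,s')-U_G(s,s')=i\int_{s'}^sU_A(s,s'')W_b(s'')U_G(s'',s')\,ds''
\]
and restrict $s''$ to one interval $I_R$. By the estimates on single slabs, the factor $U_G$ maps $L^{10/7}_{t,x}$ to $L^6_sL^3_yL^2_t(\Sigma_R)$, and the factor $U_A$ maps the dual of this space to $L^{10/3}_{t,x}$. When $R=R_1$ or $R=R_2$, the restriction $s'<s''$ or $s''<s$ is handled by the Christ--Kiselev lemma \cite{CK} in the variable $s$, since $10/7<6$ and $6/5<10/3$. By \eqref{Gb}, the factor $W_b$ contributes $O(\kappa^{-1/3})$. Summing over $R$ gives
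\[
\|T_A-T_G\|_{10/7\to10/3}\les\kappa^{-1/3}\log N.
\]
This proves \eqref{claim}, and with it Proposition \ref{key}. \qed

\section{The proof of Theorem \ref{sharp}}

We build thin waveguides. Let $\Gamma\ge0$ be a nonzero bump function supported in the unit disc of $\R^2$. Then $-\Delta-\Gamma$ has an eigenvalue $-\mu<0$, whose eigenfunction $\psi$ decays exponentially together with its gradient. Let $\phi\in C_c^\infty((1,2))$ equal one on $[1.2,1.8]$. For an integer $n\ge1$ and a small $r>0$ put
\[
T=nr^2,\qquad\lambda=\frac1{10T},\qquad A_n=\big(5n\,\phi(s)\Gamma(y/r),0,0\big).
\]
The field $B_n$ is $O(n/r)$ and is supported in a set of measure $O(r^2)$.

Let $g$ and $\beta$ be fixed bump functions supported in the unit balls of $\R$ and $\R^2$, with $\beta=1$ near zero. For a constant $L$ and $0\le t\le T$ set
\[
\tilde u=e^{i\lambda s-it(\lambda^2-\mu/r^2)}\,\psi(y/r)\,\beta(y/\sqrt r)\,g\Big(\frac{s-1.4-2\lambda t}{L\sqrt T}\Big).
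\]
For small $r$ we have $\phi=1$ on the support of $\tilde u$. There $2\lambda A_{n,1}=r^{-2}\Gamma(y/r)$, so the main terms in the equation cancel. The remaining terms come from $g''$, from $A_{n,1}g'$, from $|A_n|^2$ and from $\beta$. Thus
\[
\int_0^T\|(i\partial_t-H)\tilde u\|_2\,dt\les\big(L^{-2}+n\sqrt T+n^2T+ne^{-c/\sqrt r}\big)\|\tilde u(0)\|_2 .
\]
Fix $L$ large, and then take $r$ small depending on $n$, so that the left side is at most $\frac12\|\tilde u(0)\|_2$.

Let $u$ be the true solution with $u(0)=\tilde u(0)$. Then $|\la u(t),\tilde u(t)\ra|\ge\frac12\|u(0)\|_2^2$ on $[0,T]$. By H\"older's inequality, $\|u(t)\|_p\gtrsim(r^2\sqrt T)^{1/p-1/2}\|u(0)\|_2$. Hence, for admissible pairs,
\begin{equation}\label{blow}
\|u\|_{L^q([0,T];L^p)}\gtrsim(T/r^2)^{\frac12-\frac1p}\|u(0)\|_2=n^{\frac12-\frac1p}\|u(0)\|_2.
\end{equation}
This holds for every potential that agrees with $A_n$ on the tube $\{1\le s\le2,\ |y|\le\sqrt r\}$.

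For (a), choose $r=r_n$ decreasing rapidly, translate the tubes in $y$ so that they are disjoint and lie in a bounded set, and let $A=\sum A_n$. Given $h$, let $n$ be the first index with $\|B_n\|_\infty>h$. Then $h^2|\{|B|>h\}|\le Ch^2r_n^2\le C'n^2$. This is at most one if $h\le r_n^{-1/2}$. Otherwise it is at most $\omega(h)$, provided we choose $r_n$ with $\omega(r_n^{-1/2})\ge C'n^2$. The functions $A$ and $\operatorname{div}A$ lie in $L^5$ and have compact support. So Rellich's theorem and unique continuation \cite{W} exclude positive eigenvalues.

For (b), let $A=\sum R_n^{-1}A_n(x/R_n)$, where $R_n$ increases rapidly. The bound \eqref{blow} is scale invariant, and
\[
\rho\int_{|x|>\rho}|B|^2\le C\sum_{3R_n>\rho}n^2\rho/R_n .
\]
The terms with $R_n^{1/2}>\rho$ add up to at most $1/2$. There is at most one other term, and it is at most $3Cn^2\le\frac12\omega(R_n^{1/2})\le\frac12\omega(\rho)$. We can also arrange that $|x||B|\to0$, which excludes positive eigenvalues \cite{IU}.

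In both cases the diamagnetic inequality excludes nonpositive eigenvalues, and \eqref{blow} contradicts \eqref{str}. \qed

\section{Appendix: absence of imbedded eigenvalues}

A large $A$ of critical size is not a small perturbation in the Carleman estimates of \cite{KoT} when the weight grows slowly. We therefore start with the virial argument of \cite{FHOO}, used for magnetic potentials in the appendix of \cite{EGS1}. We switch to the Carleman estimate once enough decay is known. In this section $r=|x|$ and $\nabla_A=\nabla-iA$.

\begin{theorem}\label{rellich}
Let $A$ and $V$ be real and satisfy \eqref{size}, and let $1\le E\le4$. Suppose that $u\in H^1_{loc}(\R^3\setminus\{0\})$ solves $Hu=Eu$ there, and that $\|u\|^2_{H^1(1<r<R)}\les R^{1-4\gamma}$ for some $0<\gamma<1/4$. Then $u=0$.
\end{theorem}

\begin{proof}
Let $\Psi_1(x)=\Psi(R_0x/R_1)$, where $R_1$ is large and will be fixed below.

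\emph{Step 1: decay.} For $0<\eps<1$ define $\phi(r)$ by
\[
\phi(1)=0,\qquad\phi'=\frac{\gamma-1/2}{r}+\frac{r^{-0.45}}{1+\eps r}.
\]
For fixed $\eps$ we have $e^\phi\sim r^{\gamma-1/2}$ at infinity, so $w=e^\phi\Psi_1u\in H^1$. Let $\Lambda=x\cdot\nabla_A+3/2$. Then
\[
P:=e^\phi(H-E)e^{-\phi}=-\nabla_A^2+\frac{2\phi'}r\Lambda+g+V-E,\qquad g=\phi''-\frac{\phi'}r-\phi'^2.
\]
Integration by parts gives
\begin{multline*}
\Re\la Pw,\Lambda w\ra=\|\nabla_Aw\|_2^2+\int\frac{2\phi'}r|\Lambda w|^2-\frac12\int rg'|w|^2\\
+O\Big(\int r(|B|+|V|)|w|(|\nabla_Aw|+|w|)\Big).
\end{multline*}
This is justified locally by $w\in W^{2,15/8}_{loc}$. A cutoff at $r\sim T$ produces errors bounded by $\|w\|^2_{H^1(r\sim T)}$, which tends to zero.

Since $2r\phi'\ge2\gamma-1$ and $|rg'|\les r^{-0.9}$, the first three terms add up to at least $\gamma\|\nabla_Aw\|_2^2-CR_1^{-0.9}\|w\|_2^2$. By \eqref{size} and Lemma \ref{loc}, the part of the error over $\cA_R$ is
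\[
\les R\cdot R^{-2/5}\cdot R^{-7/10}\|e^\phi u\|^2_{H^1(\tilde\cA_R)}=R^{-1/10}\|e^\phi u\|^2_{H^1(\tilde\cA_R)}.
\]
We also have
\[
\Re\la Pw,w\ra=\|\nabla_Aw\|_2^2+\int(V-E-\phi'^2)|w|^2,
\]
which bounds $\|w\|_2^2$ by $C\|\nabla_Aw\|_2^2+|\la Pw,w\ra|$.

The function $Pw=e^\phi[H,\Psi_1]u$ is supported in $R_1\le r\le2R_1$, and its $L^2$ norm is bounded independently of $\eps$. Altogether,
\[
\|w\|_{H^1}^2\le C(R_1,u)+CR_1^{-1/10}\|w\|^2_{H^1}.
\]
Take $R_1$ large and let $\eps\to0$. We conclude that $e^{r^{0.55}}(|u|+|\nabla u|)\in L^2(r>1)$.

\emph{Step 2: compact support.} For large $\tau$ put
\[
h=2\tau r^{1/2},\qquad\mu=(1+\tau^2/r)^{1/2},\qquad\rho^2=\mu\,\tau^{1/2}r^{-3/4}.
\]
We use \cite[Proposition 4]{KoT}, with the flattening parameter of the weight sent to zero. It states that if $v$ has compact support in $r>1$ and $(-\Delta-E)v=f_1+f_2$, then, uniformly in $\tau$,
\[
\|e^hv\|_{\ell^2W^{1/4,4}}+\|\rho e^hv\|_2\les\|\rho^{-1}e^hf_1\|_2+\|e^hf_2\|_{\ell^2L^{4/3}}.
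\]
Here $\ell^2$ refers to dyadic annuli.

Let $v$ be supported in $r\ge R_1$ and let $(H-E)v=f\in L^2$. Pairing this equation with $(\rho\mu^{-1}e^h)^2v$ gives
\[
\|\rho\mu^{-1}e^h\nabla v\|_2\les\|\rho e^hv\|_2+\|\rho^{-1}e^hf\|_2.
\]
Split $A=A'+A''$, where $A''$ is the part with $|A|>\delta\rho^2/\mu$. Take
\[
f_1=f+2A'\cdot Dv,\qquad f_2=2A''\cdot Dv-Zv.
\]
The term with $A'$ is absorbed if $\delta$ is small. By the weak $L^6$ bound in \eqref{size},
\[
\|\mu\rho^{-1}A''\|^4_{L^4(\cA_R)}\les\delta^{-2}\mu^2\tau^{-2}\les\delta^{-2}(\tau^{-2}+R^{-1}).
\]
So the term with $A''$ is absorbed if $\tau$ and $R_1$ are large. The same holds for $Zv$, because $\|Z\|_{L^{15/8}(\cA_R)}\les R^{-2/5}$ and $W^{1/4,4}\subset L^{60/13}$. Hence
\[
\|\rho e^hv\|_2\les\|\rho^{-1}e^hf\|_2.
\]

By Step 1 we may remove a cutoff at infinity and apply this to $v=\Psi_1u$. Then $f$ is supported in $r\le2R_1$, and letting $\tau\to\infty$ shows that $u=0$ for $r>2R_1$.

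Finally, $|\Delta u|\le(|Z|+E)|u|+2|A||\nabla u|$, with $Z\in L^{3/2}_{loc}$ and $A\in L^3_{loc}$ on the connected set $\R^3\setminus\{0\}$. By Wolff's theorem \cite{W}, a solution of such an inequality that vanishes on an open subset vanishes identically.
\end{proof}

\end{document}
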